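\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\hn}[1]{\|#1\|_{1/2}^2}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title{A short proof of the onset of magnetic domains\\
in thin films with strong perpendicular anisotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kn\"upfer, Muratov and Nolte located the transition between uniform and
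multidomain ground states of a thin ferromagnetic film with perpendicular easy
axis. They found the $\Gamma$-limit of the micromagnetic energy below and at the
transition, and the scaling of the minimal energy above it. We give a short,
self-contained proof of these results that treats the three-dimensional energy
and its two-dimensional reduction together. The stray field is handled by one
kernel estimate, the lower bounds are instances of one inequality, and the upper
bounds come from one comparison of diffuse walls with sharp walls.
\end{abstract}

\tableofcontents

\section{Introduction}

In a ferromagnetic film whose easy axis is normal to the film, exchange and
anisotropy favor a uniform magnetization, while the stray field favors
alternating domains \cite{HS}. In thick samples this competition produces
branched patterns \cite{CKO}. If the thickness tends to zero at fixed lateral
size, the stray field energy becomes local \cite{GJ} and the domains disappear.
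Computations with trial patterns predict that they return once the lateral size
is exponentially large in the inverse thickness \cite{KG}.

Kn\"upfer, Muratov and Nolte \cite{KMN} proved this prediction for periodic
films, starting from the three-dimensional micromagnetic energy. The behavior of
that energy is captured by the functional
\begin{equation}\label{eq:F}
 F_{\eps,\lambda}[m]=\int_{\T^2}\Big(\frac\eps2|\nabla m|^2
 +\frac{1-m_3^2}{2\eps}\Big)\dd x
 -\frac{\lambda}{|\log\eps|}\int_{\T^2}|\nabla^{1/2}m_3|^2\dd x
\end{equation}
on $H^1(\T^2;\Sp^2)$, where $\eps\in(0,1)$ is a wall width and $\lambda\ge0$ a
rescaled thickness. For $\lambda<\lambda_c:=\pi/2$ the energy
$\Gamma$-converges to a positive multiple of the wall length. For
$\lambda>\lambda_c$ its minimum tends to $-\infty$, and the wall length of
minimizers diverges at an explicit rate.

Several related problems have been studied. Muratov \cite{Mur} carried the
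argument over to a Ginzburg--Landau energy with dipolar interaction, and
Brietzke and Kn\"upfer \cite{BK} considered bounded samples. Sharp interface
models were analyzed by Muratov and Simon \cite{MS} and, through the
autocorrelation function, by Kn\"upfer and Shi \cite{KS}. Asymptotic formulas
for the period of stripes are given in \cite{BSM}. We know of no second proof of
the results of \cite{KMN} in their original setting.

The purpose of this paper is to give a simpler one. It rests on the observation
that an error of order $\tau$ times the local energy is harmless in every
regime, where $\tau=4\lambda/|\log\eps|$. Such an error only changes the domain
size by a constant factor. This allows three simplifications.

First, we estimate the stray field with the help of the anisotropy. The error in
\cite[Theorem 6.2]{KMN}, which sharpens an estimate of Kohn and Slastikov
\cite{KoS}, involves the exchange energy alone. Its proof splits the
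magnetization into a vertical average and a remainder and exploits a
cancellation in the mixed terms. We need neither this theorem nor this
splitting, because every term containing an in-plane component can be bounded by
taking absolute values.

Second, we never compute the nonlocal energy of a diffuse wall. In \cite{KMN}
this is done with a family of truncated profiles, a double integral for each
profile, and curvilinear coordinates along the interface. Here the triangle
inequality replaces the diffuse wall by a sharp one. The same step serves for
recovery sequences and for stripes.

Third, we choose the outer cutoff in the interpolation inequality independently
of the magnetization. The result is one lower bound with a free parameter, from
which all regimes are read off for both energies.

The remaining ingredients are known, and we include their proofs. The splitting
into three ranges of scales in Lemma~\ref{le:half}(i) is that of
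\cite[Lemma 4.1]{KMN} and goes back to DeSimone, Kn\"upfer and Otto \cite{DKO}.
The function $\rho$ of Section~\ref{sec:half} is an affine function of the
radial autocorrelation used in \cite{KS}, and its relation to the perimeter is
classical (see \cite{Dav}). Composing a profile with a signed distance is the
usual Modica--Mortola construction; see \cite{Mod}, and \cite{ABV} for
\eqref{eq:F} with $\lambda=0$.

\paragraph{Notation:}
Let $\T_\ell^2=\R^2/\ell\Z^2$, $\T^2=\T^2_1$ and $\Omega=\T^2\times(0,1)$. A
prime marks in-plane components, as in $x'$, $m'$ and $\nabla'$, and a bar
denotes the average across the film. Functions on $\T^2$ are also regarded as
functions on $\Omega$ that do not depend on $x_3$. Fourier coefficients $f_k$,
$k\in\frac{2\pi}\ell\Z^2$, are normalized by $\int|f|^2=\sum_k|f_k|^2$. We write
$\|\cdot\|_p$ for $L^p$-norms with $p\ge1$, and
\[
 \hn f=\int|\nabla^{1/2}f|^2:=\sum_k|k||f_k|^2,\qquad
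 V(f):=\int_{\T^2}|\nabla f| .
\]

\section{Setting}

In units of the exchange length, the film occupies $D=\T_\ell^2\times(0,t)$.
The energy of a magnetization $M\in H^1(D;\Sp^2)$ is
\begin{equation}\label{eq:E}
 E[M]=\int_D\big(|\nabla M|^2+Q|M'|^2-2h_{\rm ext}M_3\big)\dd x
 +\int_{\T_\ell^2\times\R}|h|^2\dd x .
\end{equation}
Here $Q>1$ and $h_{\rm ext}\in L^1(\T_\ell^2)$. The stray field $h$ is the
$L^2$-solution of $\nabla\times h=0$, $\nabla\cdot(h+M)=0$ in
$\T_\ell^2\times\R$, with $M=0$ outside $D$. For $m\in H^1(\Omega;\Sp^2)$ we set
\begin{equation}\label{eq:J}
 J[m]=\frac{E[M]-\ell^2t}{\ell t\sqrt{Q-1}},\qquad M(x)=m(x'/\ell,x_3/t).
\end{equation}
Both $J$ and $F_{\eps,\lambda}$ are extended by $+\infty$ to all
$\Sp^2$-valued maps in $L^1$. They attain their minima by the direct method;
for $F_{\eps,\lambda}$ one uses $\hn f\le\|f\|_2\|\nabla f\|_2$.

\subsection{The parameters and the regimes}

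We use the abbreviations
\begin{equation}\label{eq:par}
 \eps=\frac1{\ell\sqrt{Q-1}},\quad \tau=\frac t{\sqrt{Q-1}},\quad
 \sigma=t\sqrt{Q-1},\quad \lambda=\frac{\tau|\log\eps|}4,\quad
 g=\frac{\ell\,h_{\rm ext}(\ell\,\cdot)}{\sqrt{Q-1}} .
\end{equation}
The regimes are distinguished by the length
\begin{equation}\label{eq:S}
 S=\eps e^{2\pi/\tau},\qquad\text{which satisfies}\qquad
 2-\frac\tau\pi\log\frac b\eps=\frac\tau\pi\log\frac Sb\quad\text{for all }b>0 .
\end{equation}
It plays the role of the domain size divided by the period. For $\eps<1$ we
have $S=\eps^{(\lambda-\lambda_c)/\lambda}$, so $\lambda=\lambda_c$ corresponds
to $S=1$. When we discuss $F_{\eps,\lambda}$, we define
$\tau=4\lambda/|\log\eps|$ and, if $\lambda>0$, define $S$ by \eqref{eq:S}.

\subsection{The local energy}

To $m\in H^1(\Omega;\Sp^2)$ we associate $u=\overline m_3$, $V=V(u)$ and
\[
 W=\int_\Omega\Big(\eps|\nabla'm|^2+\frac{|m'|^2}\eps\Big)\dd x,\qquad
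 Z=\frac1{\eps\sigma^2}\int_\Omega|\partial_3m|^2\dd x ,
\]
with $Z=0$ for maps on $\T^2$. Since $\partial_im\perp m$, we have
$\partial_im_3=\partial_im\cdot(e_3-m_3m)$, and therefore
$|\nabla'm_3|\le|m'||\nabla'm|$. The inequalities of Young and Jensen give
\begin{equation}\label{eq:MM}
 2V\le W,\qquad \eps\|\nabla u\|_2^2\le W .
\end{equation}
Poincar\'e's inequality in $x_3$ gives
\begin{equation}\label{eq:P}
 \|m-\overline m\|_2^2\le\eps\sigma^2Z,\qquad
 \|m-ue_3\|_2^2\le\eps(W+\sigma^2Z).
\end{equation}
For sequences with $\eps\to0$ and $\sigma\le1$, these bounds and the compactness
of $BV(\T^2)$ in $L^1(\T^2)$ have two consequences.
\begin{itemize}
\item[(C1)] If $\eps(W+Z)\to0$, every $L^1$-limit has the form $\chi e_3$ with
 $\chi:\T^2\to\{\pm1\}$.
\item[(C2)] If $W+Z$ is bounded, a subsequence converges in $L^1$ to $\chi e_3$
 with $\chi\in BV(\T^2;\{\pm1\})$, and $V(\chi)\le\liminf V$ along it.
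\end{itemize}

\section{Main results and outline of the proof}

Statements \ref{th:sub}--\ref{th:crit} below contain the statements with the
same numbers in \cite{KMN}, and Theorem~\ref{th:F} contains Theorems 3.5--3.7
there. All $\Gamma$-limits are taken in $L^1$. We fix
\[
 K=e^{8\pi},
\]
and we call the film \emph{thin} if $\tau\le\frac14$ and $\sigma\le\frac14$,
that is, if $t\le\frac14\min\{\sqrt{Q-1},1/\sqrt{Q-1}\}$. If $Q$ is fixed,
$\ell\to\infty$ and $\lambda$ stays bounded, then $\eps,\tau,\sigma\to0$, so the
film is eventually thin.

\subsection{Results for the full energy}

\begin{theorem}[Subcritical regime]\label{th:sub}
Fix $Q>1$. Consider a sequence of films with $\ell_j\to\infty$,
$\lambda_j\to\lambda\in[0,\lambda_c)$ and $g_j\to g$ in $L^1(\T^2)$.
\begin{enumerate}
\item If $\limsup J_j[m_j]<\infty$, a subsequence of $(m_j)$ converges in
 $L^1(\Omega)$ to $\chi e_3$ for some $\chi\in BV(\T^2;\{\pm1\})$.
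\item The $J_j$ $\Gamma$-converge to the functional that equals
 \[
  2\Big(1-\frac\lambda{\lambda_c}\Big)\int_{\T^2}|\nabla\chi|
  -2\int_{\T^2}g\chi\dd x
 \]
 at $m=\chi e_3$ with $\chi\in BV(\T^2;\{\pm1\})$, and $+\infty$ elsewhere.
\end{enumerate}
\end{theorem}

In the original variables, the condition $S\le1/K$ of the next theorem reads
$\ell\ge Ke^{2\pi\sqrt{Q-1}/t}/\sqrt{Q-1}$, and
$\tau/S=t\ell e^{-2\pi\sqrt{Q-1}/t}$.

\begin{theorem}[Supercritical regime]\label{th:super}
For a thin film with $h_{\rm ext}=0$ and $S\le1/K$,
\[
 -K\,\frac\tau S\le\min J\le-\frac1K\,\frac\tau S .
\]
\end{theorem}

\begin{proposition}\label{pr:low}
For each $\gamma>0$ there is $c_\gamma>0$ such that, in the setting of
Theorem~\ref{th:super}, every $m$ with $J[m]\le-\gamma\tau/S$ satisfies
\begin{enumerate}
\item $\int_\Omega|m-\overline m|^2\dd x\le Kt^3\sqrt{Q-1}\,e^{-2\pi/\tau}$,
\item $\int_\Omega|m'|^2\dd x\le Ke^{-2\pi/\tau}$,
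\item $c_\gamma/S\le V(\overline m_3)\le K/S$,
\item $\int_\Omega\big(\eps|\nabla m|^2+\eps^{-1}(1-m_3^2)\big)\dd x
 -2V(\overline m_3)\le (K/c_\gamma)\,\tau V(\overline m_3)$.
\end{enumerate}
\end{proposition}

Thus low energy states are nearly two-dimensional and nearly perpendicular to
the film. Their walls have total length of order $1/S$ and nearly optimal local
energy.

\begin{theorem}[Critical scaling]\label{th:crit}
Consider thin films with $h_{\rm ext}=0$.
\begin{enumerate}
\item If $S\ge K$, then $\min J=0$ and the only minimizers are $\pm e_3$. If
 $S\le1/K$, then $\min J<0$ and no minimizer is constant.
\end{enumerate}
Along any sequence of such films with $\eps_j\to0$ and $\lambda_j=\lambda_c$,
the following hold.
\begin{enumerate}\setcounter{enumi}{1}
\item The $J_j$ $\Gamma$-converge to the functional that equals $0$ on
 $L^1(\T^2;\{\pm e_3\})$ and $+\infty$ elsewhere.
\item If $J_j[m_j]\le C/|\log\eps_j|$, a subsequence of $(m_j)$ converges in
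 $L^1(\Omega)$ to an element of $BV(\T^2;\{\pm e_3\})$.
\item Some sequence with $J_j[m_j]\to0$ has no $L^1$-convergent subsequence.
\end{enumerate}
\end{theorem}

\subsection{Results for the reduced energy}

\begin{theorem}\label{th:F}
The functional \eqref{eq:F} has the following properties.
\begin{enumerate}
\item For $\lambda\in[0,\lambda_c)$ and $\eps_j\to0$, the conclusions of
 Theorem~\ref{th:sub} hold for $2F_{\eps_j,\lambda}$, with $g=0$.
\item Let $\lambda_c<\lambda\le|\log\eps|/16$ and
 $S=\eps^{(\lambda-\lambda_c)/\lambda}\le1/K$. Then
 $-K\tau/S\le2\min F_{\eps,\lambda}\le-\tau/(KS)$. If
 $2F_{\eps,\lambda}[m]\le-\gamma\tau/S$ with $\gamma>0$, then
 \begin{equation}\label{eq:chain}
  \frac{c_\gamma}S\le V\le\frac W2\le\frac{\lambda}{|\log\eps|}\hn{m_3}
  \le V+\frac{K\tau}{2S}\le\frac KS .
 \end{equation}
\item For $\eps_j\to0$, items \textup{(ii)--(iv)} of Theorem~\ref{th:crit} hold
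 for $2F_{\eps_j,\lambda_c}$.
\item If $\lambda\le\lambda_c(1-8\pi/|\log\eps|)$, then
 $\min F_{\eps,\lambda}=0$ and the only minimizers are $\pm e_3$. There is a
 universal $B>0$ such that for $\lambda\ge\lambda_c(1+B/|\log\eps|)$ the minimum
 is negative and no minimizer is constant.
\end{enumerate}
\end{theorem}

\subsection{Outline}

All we use about either energy is the estimate
\begin{equation}\label{eq:G}
 \Big|\,G[m]-\Big(Z+W-\frac\tau2\hn u\Big)\Big|\le\tau W .
\end{equation}
For $G=2F_{\eps,\lambda}$ the left-hand side is zero. Section~\ref{sec:half}
bounds $\hn u$ from both sides, and Section~\ref{sec:red} converts this into
bounds for any $G$ with property \eqref{eq:G}. Section~\ref{sec:stray} shows
that $G=J+2\int gu$ has this property when the film is thin. The theorems are
read off in Section~\ref{sec:proofs}.

\section{Two bounds on the homogeneous $H^{1/2}$-norm}\label{sec:half}

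For $f\in L^2(\T^2)$ let $\delta_zf=f(\cdot+z)-f$ and
\[
 \rho_f(r)=\int_{\Sp^1}\|\delta_{r\theta}f\|_2^2\dd\theta .
\]
We will use that $\int_{\Sp^1}|\theta\cdot v|\dd\theta=4|v|$ and
$\int_{\Sp^1}|\theta\cdot v|^2\dd\theta=\pi|v|^2$ for $v\in\R^2$. Since
$\int_0^\infty|e^{irs}-1|^2r^{-2}\dd r=\pi|s|$, Parseval's identity gives
\begin{equation}\label{eq:rho}
 \hn f=\frac1{4\pi}\int_0^\infty\rho_f(r)\,\frac{\mathrm dr}{r^2}.
\end{equation}

\begin{lemma}\label{le:half}
Let $u\in H^1(\T^2)$ with $|u|\le1$, and let $0<\eps\le b$.
\begin{enumerate}
\item We have
 \[
  \hn u\le\frac\eps4\|\nabla u\|_2^2+\frac2\pi V(u)\log\frac b\eps
  +\frac2b\min\{1,V(u)\}.
 \]
\item If $\chi:\T^2\to\{\pm1\}$ satisfies $\rho_\chi(r)\ge8pr$ for $0<r\le b$,
 then
 \[
  \hn u\ge\frac2\pi\,p\log\frac b\eps-\frac4\eps\|u-\chi\|_1 .
 \]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $|\delta_zu|\le2$ and $\|\delta_zu\|_q\le\|z\cdot\nabla u\|_q$ for
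$q=1,2$. Hence
\[
 \rho_u(r)\le\pi r^2\|\nabla u\|_2^2,\qquad \rho_u(r)\le8rV(u),\qquad
 \rho_u(r)\le8\pi\min\{1,V(u)\},
\]
where for the last bound we reduce $z$ modulo $\Z^2$ to a vector of length at
most one. Insert these bounds into \eqref{eq:rho} on $(0,\eps)$, $(\eps,b)$ and
$(b,\infty)$, respectively.

(ii) Pointwise, $|\delta_z\chi|^2-|\delta_zu|^2\le4|\delta_z(\chi-u)|$. Thus
$\rho_u(r)\ge\rho_\chi(r)-16\pi\|u-\chi\|_1$. Insert this into \eqref{eq:rho} on
$(\eps,b)$ and discard the rest of the integral.
\end{proof}

\section{Estimates for the reduced energy and its perturbations}\label{sec:red}

In this section $G$ is any functional on $H^1(\Omega;\Sp^2)$ or on
$H^1(\T^2;\Sp^2)$ that satisfies \eqref{eq:G} for some $\eps>0$ and $\tau\ge0$.
Formulas involving $S$ assume $\tau>0$.

\subsection{The lower bound}

\begin{lemma}\label{le:lower}
Let $\tau\le\frac14$. For every $m$ and every $b\ge\eps$,
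\begin{equation}\label{eq:L}
 G[m]\ge Z+\frac12(W-2V)+\Big(2-\frac\tau\pi\log\frac b\eps-4\tau\Big)V
 -\frac\tau b\min\{1,V\}.
\end{equation}
In particular,
\begin{equation}\label{eq:LS}
 G[m]+\frac{K\tau}{2S}\min\{1,V\}\ \ge\ Z+\frac12(W-2V)+\tau V
 \ \ge\ Z+\frac\tau2W .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:G}, Lemma~\ref{le:half}(i) and \eqref{eq:MM},
\[
 G[m]\ge Z+(1-2\tau)W-\frac\tau\pi V\log\frac b\eps-\frac\tau b\min\{1,V\}.
\]
Since $W\ge2V$, we have $(1-2\tau)W\ge\frac12(W-2V)+(2-4\tau)V$, which proves
\eqref{eq:L}. Now take $b=e^{-5\pi}S$, which exceeds $\eps$ because
$\tau\le\frac14$. By \eqref{eq:S} the large bracket in \eqref{eq:L} equals
$\tau$. As $e^{5\pi}\le K/2$, this gives the first inequality in \eqref{eq:LS}.
The second follows from $W\ge2V$.
\end{proof}

\subsection{The upper bound}

Call $\chi:\T^2\to\{\pm1\}$ \emph{polygonal} if it is constant on each cell of a
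finite partition of $\T^2$ into polygons. Let such a $\chi$ be nonconstant, with
jump set $\Sigma$. The signed distance $d=\chi\dist(\cdot,\Sigma)$ is
$1$-Lipschitz, and we define
\[
 m^\chi=\big(\sech(d/\eps),\,0,\,\tanh(d/\eps)\big).
\]
For this map $|\nabla m^\chi|\le\eps^{-1}\sech(d/\eps)$ and
$|u-\chi|=1-|u|\le1-u^2$. Therefore
\begin{equation}\label{eq:W}
 W\le\frac2\eps\int_{\T^2}\sech^2(d/\eps)\dd x,\qquad
 \|u-\chi\|_1\le\eps W .
\end{equation}
If $\rho_\chi(r)\ge8pr$ on $(0,b]$ for some $b\ge\eps$, then \eqref{eq:G} and
Lemma~\ref{le:half}(ii) yield
\begin{equation}\label{eq:U}
 G[m^\chi]\le(1+3\tau)W-\frac\tau\pi\,p\log\frac b\eps .
\end{equation}
We apply this inequality twice.

\begin{lemma}[Stripes]\label{le:stripes}
Let $n\le1/\eps$ be a positive even integer and $\chi_n=\sgn\sin(\pi nx_1)$.
Then $m^{\chi_n}$ satisfies
\begin{equation}\label{eq:stripes}
 W\le4n,\qquad G[m^{\chi_n}]\le2\tau n\Big(6+\frac1\pi\log(nS)\Big).
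\end{equation}
If $S\le1/K$, then $\inf G\le-\tau/(KS)$.
\end{lemma}

\begin{proof}
There are $n$ straight walls of unit length and $\int_\R\sech^2=2$, so
\eqref{eq:W} gives $W\le4n$. For $|z_1|\le1/n$ we have
$\|\delta_z\chi_n\|_2^2=4n|z_1|$, so $\rho_{\chi_n}(r)=16nr$ for $r\le1/n$. Now
\eqref{eq:stripes} follows from \eqref{eq:U} with $p=2n$ and $b=1/n$, together
with \eqref{eq:S}.

If $S\le1/K$, then $y=e^{-7\pi}/S$ lies between $2$ and $1/\eps$. For an even
$n\in[y/2,y]$ we obtain $G[m^{\chi_n}]\le-2\tau n\le-\tau y\le-\tau/(KS)$.
\end{proof}

\begin{lemma}[Recovery sequences]\label{le:rec}
Let $G_j$ satisfy \eqref{eq:G} with $\eps_j\to0$ and
$\frac14\tau_j|\log\eps_j|\to\lambda\in[0,\lambda_c]$. For every
$\chi\in BV(\T^2;\{\pm1\})$ there are $m_j\to\chi e_3$ in $L^1$ with
\[
 \limsup_{j\to\infty}G_j[m_j]\le2(1-\lambda/\lambda_c)V(\chi).
\]
If $\lambda=\lambda_c$, this holds with right-hand side $0$ for every measurable
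$\chi:\T^2\to\{\pm1\}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:dense} and a diagonal argument, we may assume that $\chi$ is
polygonal. If it is constant, take $m_j=\chi e_3$. Otherwise take $m_j=m^\chi$
with $\eps=\eps_j$. The jump set consists of finitely many segments $\Sigma_i$
of lengths $L_i$, and $V(\chi)=2\sum_iL_i$. Lifting each segment to the plane,
we obtain from \eqref{eq:W}
\[
 W\le\frac2\eps\sum_i\int_{\R^2}\sech^2\frac{\dist(x,\Sigma_i)}\eps\dd x
 =\frac2\eps\sum_i\big(2\eps L_i+O(\eps^2)\big)=2V(\chi)+O(\eps).
\]
In particular $m_j\to\chi e_3$, by \eqref{eq:P} and \eqref{eq:W}.

Next, $|\delta_z\chi|^2=2|\delta_z\chi|$, and
$r^{-1}\delta_{r\theta}\chi\to\theta\cdot\nabla\chi$ in distributions as
$r\to0$. Lower semicontinuity of the total variation and Fatou's lemma give
\[
 \liminf_{r\to0}\frac{\rho_\chi(r)}r
 \ge2\int_{\Sp^1}\int_{\T^2}|\theta\cdot\nabla\chi|\dd\theta=8V(\chi).
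\]
So for each $p<V(\chi)$, inequality \eqref{eq:U} applies for large $j$ with some
$b$ independent of $j$. Since $\tau_j\to0$, it gives
$\limsup G_j[m_j]\le2V(\chi)-2p\lambda/\lambda_c$. Let $p\uparrow V(\chi)$.
\end{proof}

\section{The stray field and reduction of the full energy}\label{sec:stray}

\begin{lemma}\label{le:stray}
For every $M\in H^1(D;\R^3)$, with $L^2$-norms taken over $D$,
\begin{equation}\label{eq:stray}
 \Big|\int_{\T_\ell^2\times\R}|h|^2\dd x-\|M_3\|_2^2
 +\frac{t^2}2\hn{\overline M_3}\Big|
 \le\frac{t^2}2\|\nabla'M\|_2^2+\frac{3t}2\|M'\|_2\|\nabla'M\|_2 .
\end{equation}
Consequently, if $\sigma\le\frac12$, then $G[m]=J[m]+2\int_{\T^2}gu\dd x$
satisfies \eqref{eq:G}.
\end{lemma}

\begin{proof}
Fix an in-plane frequency $k$. Let $w=M_{3,k}$ and $v=\frac k{|k|}\cdot M'_k$,
with $v=0$ if $k=0$. These are functions of $x_3$ that vanish outside $(0,t)$.
Denote the unitary Fourier transform in $x_3$ by a hat and its variable by
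$\xi$. The equations for $h$ say that $-\hat h_k(\xi)$ is the orthogonal
projection of $\hat M_k(\xi)$ onto the direction $(k,\xi)$. Thus
\[
 |\hat h_k|^2=\frac{\big||k|\hat v+\xi\hat w\big|^2}{|k|^2+\xi^2}
 =|\hat w|^2+\frac{|k|^2}{|k|^2+\xi^2}\big(|\hat v|^2-|\hat w|^2\big)
 +\frac{|k|\xi}{|k|^2+\xi^2}\,2\operatorname{Re}(\hat v\hat w^*).
\]
The two multipliers on the right correspond to convolution with
\[
 \Phi(s)=\tfrac12|k|e^{-|k||s|}\qquad\text{and}\qquad\Psi(s)=i\sgn(s)\Phi(s).
\]
Integration in $\xi$ therefore gives
\[
 \int_\R|h_k|^2\dd x_3=\|w\|_2^2-\langle\Phi*w,w\rangle
 +\langle\Phi*v,v\rangle+2\operatorname{Re}\langle\Psi*v,w\rangle .
\]
Both kernels are bounded by $|k|/2$, and $\|f\|_1\le\sqrt t\,\|f\|_2$ on
$(0,t)$. Hence the last two terms together have absolute value at most
\[
 \tfrac12t|k|\,\|v\|_2\big(\|v\|_2+2\|w\|_2\big)
 \le\tfrac32t\,\|M_k'\|_2\,|k|\,\|M_k\|_2 .
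\]
Moreover $\big|\Phi-\frac12|k|\big|\le\frac12t|k|^2$ on $(-t,t)$, and
$\int w=t\overline M_{3,k}$. So
\[
 \Big|\langle\Phi*w,w\rangle-\tfrac12t^2|k||\overline M_{3,k}|^2\Big|
 \le\tfrac12t^2|k|^2\|w\|_2^2 .
\]
Summing over $k$ and using the Cauchy--Schwarz inequality proves
\eqref{eq:stray}.

Now let $M$ and $m$ be related by \eqref{eq:J}, and let $\kappa=\ell t\sqrt{Q-1}$.
A change of variables gives
\[
 \|\nabla'M\|_2^2+(Q-1)\|M'\|_2^2=\kappa W,\qquad
 \|\partial_3M\|_2^2=\kappa Z,\qquad
 t^2\hn{\overline M_3}=\kappa\tau\hn u,
\]
and $\int_Dh_{\rm ext}M_3=\kappa\int_{\T^2}gu$. Since
$Q|M'|^2+M_3^2=1+(Q-1)|M'|^2$, the left-hand side of \eqref{eq:stray} equals
$\kappa$ times that of \eqref{eq:G}. By Young's inequality, the right-hand side
of \eqref{eq:stray} is at most $(\frac12t^2+\frac34\tau)\kappa W$. This is at
most $\kappa\tau W$, because $t^2=\sigma\tau\le\tau/2$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

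Until the last subsection, $G=J+2\int gu$. By Lemma~\ref{le:stray}, the results
of Section~\ref{sec:red} apply to $G$ whenever the film is thin.

\subsection{Proof of Theorem \ref{th:sub}}

Since $|u_j|\le1$, the term $\int g_ju_j$ is bounded, and it converges to
$\int g\chi$ whenever $m_j\to\chi e_3$ in $L^1$. It therefore suffices to
consider $G_j$. For large $j$, inequality \eqref{eq:L} with $b=1$ gives
\[
 G_j[m]\ge Z+\frac12(W-2V)
 +\Big(2-\frac{2\lambda_j}{\lambda_c}-5\tau_j\Big)V .
\]
The last bracket tends to $2(1-\lambda/\lambda_c)>0$. So bounded energy implies
that $W+Z$ is bounded, and (C2) gives both compactness and the liminf
inequality. Lemma~\ref{le:rec} supplies the recovery sequences. \qed

\subsection{Proof of Theorem \ref{th:super} and Proposition \ref{pr:low}}

The lower bound for $\min J$ follows from \eqref{eq:LS}, and the upper bound is
in Lemma~\ref{le:stripes}.

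Let $G[m]\le-\gamma\tau/S$. Since $G[m]\le0$, inequality \eqref{eq:LS} gives
\begin{equation}\label{eq:apriori}
 Z+(W-2V)\le\frac{K\tau}S,\qquad 2V\le W\le\frac KS .
\end{equation}
Next use \eqref{eq:L} with $b=(1+2/\gamma)S$. In view of \eqref{eq:S},
\[
 -\frac{\gamma\tau}S\ge-\tau\Big(4+\frac1\pi\log\Big(1+\frac2\gamma\Big)\Big)V
 -\frac{\gamma\tau}{2S}.
\]
Hence $V\ge c_\gamma/S$ with
$c_\gamma=\gamma/\big(8+\frac2\pi\log(1+\frac2\gamma)\big)$, which proves (iii).

The left-hand sides of (i) and (ii) are at most $\eps\sigma^2Z$ and $\eps W$.
Both claims thus follow from \eqref{eq:apriori}, since $\eps/S=e^{-2\pi/\tau}$
and $\sigma^2\tau=t^3\sqrt{Q-1}$. The left-hand side of (iv) equals
$\eps^2\sigma^2Z+W-2V$. As $\eps\le S\le1$ and $\sigma\le1$, it is at most
$K\tau/S\le(K/c_\gamma)\tau V$. \qed

\subsection{Proof of Theorem \ref{th:crit}}

(i) By \eqref{eq:G}, $G[\pm e_3]=0$. If $S\ge K$, then \eqref{eq:LS} gives
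$G[m]\ge Z+\frac\tau2(W-V)\ge Z+\frac\tau4W$, which is positive unless
$m\equiv\pm e_3$. If $S\le1/K$, then $\min G<0$ by Lemma~\ref{le:stripes},
whereas constant maps have $G\ge(1-\tau)W\ge0$ by \eqref{eq:G}.

For the remaining items $S=1$ and $\tau_j=2\pi/|\log\eps_j|$, so \eqref{eq:LS}
implies
\begin{equation}\label{eq:crit}
 G_j[m]\ge\frac{\pi}{|\log\eps_j|}\,(W+Z-K).
\end{equation}

(ii) By \eqref{eq:crit}, $\liminf G_j[m_j]\ge0$ for every sequence. If
$G_j[m_j]$ is bounded along a subsequence, then
$\eps_j(W+Z)=O(\eps_j|\log\eps_j|)\to0$ along it, and by (C1) any limit lies in
$L^1(\T^2;\{\pm e_3\})$. Lemma~\ref{le:rec} supplies the recovery sequences.

(iii) By \eqref{eq:crit}, $W+Z$ is bounded, and (C2) applies.

(iv) Take $m_j=m^{\chi_{n_j}}$, where the even integers $n_j$ tend to infinity
so slowly that $\tau_jn_j\log n_j\to0$ and $\eps_jn_j\to0$. Then $G_j[m_j]\to0$
by \eqref{eq:stripes} and \eqref{eq:crit}. By \eqref{eq:W},
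$\|u_j-\chi_{n_j}\|_1\le4\eps_jn_j\to0$. Since $\chi_{n_j}$ has modulus one and
tends weakly to zero, no subsequence of $(u_j)$ converges in $L^1$. \qed

\subsection{Proof of Theorem \ref{th:F}}

The three preceding proofs used only property \eqref{eq:G} of the energy, so
they apply to $G=2F_{\eps,\lambda}$. This proves (i), (iii) and the bounds on
the minimum in (ii). It also gives the first, second and last inequalities in
\eqref{eq:chain}. The third one says that $G[m]\le0$. For the fourth,
\eqref{eq:LS} gives $W-2V\le2G[m]+K\tau/S$, and so
\[
 \frac\tau4\hn{m_3}-V=\frac12\big(W-2V-G[m]\big)\le\frac{K\tau}{2S}.
\]

It remains to translate the hypotheses of (iv). The case $\lambda=0$ is trivial.
For $\lambda>0$ put $L=|\log\eps|$, so that $\log S=L(\lambda_c/\lambda-1)$. If
$\lambda\le\lambda_c(1-8\pi/L)$, then $\tau\le2\pi/L\le\frac14$ and $S\ge K$,
and the proof of Theorem~\ref{th:crit}(i) applies.

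Now let $\lambda\ge\lambda_c(1+B/L)$ with $B\ge16\pi$. If $L\ge16\pi$, then
$\log S\le-LB/(L+B)\le-8\pi$, and Lemma~\ref{le:stripes}, which holds for all
$\tau>0$, gives $\min G<0$. If $L<16\pi$, then $\tau\ge2\pi B/L^2\ge B/(128\pi)$.
The map $m=(\cos2\pi x_1,0,\sin2\pi x_1)$ then has
\[
 G[m]=4\pi^2\eps+\frac1{2\eps}-\frac{\pi\tau}2\le4\pi^2+e^{16\pi}-\frac B{256},
\]
which is negative for a large universal $B$. In both cases no minimizer is
constant, since constant maps have $G=W\ge0$. \qed

\appendix
\section{Polygonal approximation}

We include the standard density statement used in Lemma~\ref{le:rec}.

\begin{lemma}\label{le:dense}
Every measurable $\chi:\T^2\to\{\pm1\}$ is an $L^1$-limit of polygonal functions
$\chi^{(j)}$. If $\chi\in BV(\T^2)$, one can also arrange
$V(\chi^{(j)})\to V(\chi)$.
\end{lemma}

\begin{proof}
Mollify $\chi$ and interpolate on fine triangulations. This gives continuous
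piecewise affine $f_j$ and numbers $\eta_j\in(0,1)$ with $\eta_j\to0$ and
$\|f_j-\chi\|_1\le\eta_j^2$, and with $V(f_j)\to V(\chi)$ if $\chi\in BV$. By
the coarea formula there is a level $s_j$ with $|s_j|<1-\eta_j$, not attained at
a vertex, such that $\{f_j=s_j\}$ has length at most $V(f_j)/(2-2\eta_j)$. Then
$\chi^{(j)}=\sgn(f_j-s_j)$ is polygonal and
$V(\chi^{(j)})\le V(f_j)/(1-\eta_j)$. Where $\chi^{(j)}\ne\chi$ we have
$|f_j-\chi|\ge\eta_j$, so $\|\chi^{(j)}-\chi\|_1\le2\eta_j$. Lower
semicontinuity of $V$ completes the proof.
\end{proof}

\end{document}
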